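\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{/\!/}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\def\inv{^{-1}}

\begin{document}

\title{Contact Quotients Are Tight}
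\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-trivial compact connected Lie group $G$ act on a closed contact manifold $M$, which may be overtwisted. We prove that if $G$ acts freely on the zero level of the moment map, then the contact quotient $M_0$ is tight. With no regularity assumption, every stratum of Willett's quotient $M_\mu$ is tight for $\mu\neq0$, and so is every stratum of $M_0$ whose isotropy group has infinite index in its normalizer. The last condition cannot be dropped. The proof embeds large pieces of the symplectization of a stratum, multiplied by a co-adjoint orbit, in a symplectic orbifold of bounded geometry. A count of rational curves shows that an overtwisted manifold allows no such embedding. We also find tight manifolds which are not free quotients by any such group.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

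This article shows that contact reduction of a closed manifold produces tight contact structures, even when the manifold being reduced is overtwisted. Let a compact connected Lie group $G$ act on a closed contact manifold $M$, and let $M_\mu$ be the contact quotient of Willett \cite{Wi} at an element $\mu\in\fg^*$ whose kernel group is closed. Our main result, Theorem \ref{main}, assumes no regularity of the action and says the following.
\begin{itemize}
\item If $\mu\neq0$, every stratum of $M_\mu$ is tight.
\item A stratum of $M_0$ with isotropy group $H$ is tight whenever the group $N(H)/H$ is infinite.
\end{itemize}
In particular, $M_0$ is tight when $G$ is non-trivial and acts freely on the zero level of the moment map. The theorem is global. Every contact manifold is a quotient of an open one (Example \ref{local}), and strata with finite $N(H)/H$ can be overtwisted (Example \ref{fixed}). One consequence is that the extension theorem of Borman, Eliashberg and Murphy \cite{BEM} fails equivariantly for every non-trivial compact connected group (Remark \ref{noh}). Theorem \ref{torsion} gives a further obstruction, which shows that not every tight manifold is a quotient and that the answer depends on $G$.

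Contact quotients were introduced by Guillemin and Sternberg \cite{GS}, Albert \cite{Al}, Geiges \cite{Ge} and Loose \cite{Lo}, in part as a source of new contact manifolds. Lerman and Willett \cite{LW} stratified $M_0$. Willett \cite{Wi} defined $M_\mu$ and showed that its strata are contact. These papers describe quotients locally and leave open which contact structures can occur. The closest earlier result on that question that we know is due to Ding and Geiges \cite{DG}. For a free circle action they show that $M_0$ is weakly fillable, which implies tightness. With the resolutions of Niederkr\"uger and Pasquotto \cite{NP}, the same idea applies to a torus acting freely on the zero level. In general it does not give a filling. For a non-abelian group it fills only a bundle of co-adjoint orbits over $M_0$. For a singular quotient, and usually for $\mu\neq0$, the strata are not even compact.

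We therefore replace the non-fillability of overtwisted manifolds (see \cite{BEM,MNW,SSZ}) by a local statement, Theorem \ref{nonembedding}. It says that a certain relatively compact piece of an overtwisted symplectization, multiplied by any closed symplectic manifold, embeds in no symplectic orbifold of bounded geometry. This has several precursors. Cardona and Gironella \cite{CG} obstruct fillings of the product of an overtwisted manifold with a symplectic manifold from a certain class. Albers, Bramham and Wendl \cite{ABW} use non-compact fillings of bounded geometry in dimension four. Casals \cite{Ca} shows that overtwisted symplectizations of $\R^3$ are exotic. Our proof combines the cobordisms of Eliashberg and Murphy \cite{EM} with McDuff's method of counting lines \cite{Mc}. It uses the virtual fundamental class for orbifolds, in the form stated as Theorem \ref{vfc}. We do not decide whether a free quotient by a semisimple group must be fillable.

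\subsection*{A Note on Notation}
We mostly follow \cite{Wi}. Contact structures are co-oriented, and contact embeddings preserve co-orientations. An invariant inner product identifies $\fg$ with $\fg^*$. The moment map of a Hamiltonian $G$-manifold $N$ is written $\Psi_N$, and $N\red G=\Psi_N\inv(0)/G$. The \emph{free part} of $N\red G$ is the set of free orbits. It is a symplectic manifold and the base of a principal $G$-bundle.

\section{Contact quotients and their strata}

After recalling the definitions, we express the symplectization of a stratum in terms of a symplectic quotient at zero.

The {\bf symplectization} of $(Y,\alpha)$ is $SY=Y\times\R$ with the Liouville form $e^t\alpha$. A contact embedding lifts uniquely to an embedding of symplectizations which preserves Liouville forms. Translation by $c$ multiplies the symplectic form by $e^c$.

A contact manifold of dimension at least three is {\bf overtwisted} if it contains an embedded disc with the contact germ specified in \cite{BEM}. All other contact manifolds are {\bf tight}. Thus open subsets of tight manifolds are tight, and covering spaces of overtwisted manifolds are overtwisted. We also need the following.

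\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.4]{BEM}}]\label{bem}
In every odd dimension at least three:
\begin{enumerate}
\item Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure.
\item An open ball with any contact structure embeds in every overtwisted manifold of the same dimension.
\end{enumerate}
\end{theorem}

Suppose a compact connected Lie group $G$ acts on $(M,\alpha)$ and preserves $\alpha$. By averaging, every contact action of $G$ preserves some contact form. The contact moment map is given by $\langle\Phi,A\rangle=\alpha(A_M)$ for $A\in\fg$, and $\Psi_{SM}=e^t\Phi$.

\begin{definition}[\cite{Wi}]
The {\bf kernel group} $K_\mu$ of $\mu\in\fg^*$ is the connected subgroup with Lie algebra $\fk_\mu=\fg_\mu\cap\ker\mu$. Call $\mu$ {\bf rational} if $K_\mu$ is closed. For rational $\mu$ the {\bf contact quotient} is
$$M_\mu=\Phi\inv(\R^+\mu)/K_\mu .$$
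A {\bf stratum of type $H$} is a component of the set of orbits whose isotropy in $K_\mu$ is conjugate to $H$. The union of the strata of trivial type is denoted by $M_\mu^\fr$.
\end{definition}

Multiples of integral elements are rational, and $K_0=G$. Each stratum is a manifold on which $\alpha$ induces a contact form \cite{Wi}.

\begin{example}\label{local}
For any $(Y,\alpha)$, the group $G$ acts freely on the contact manifold $(Y\times T^*G,\alpha+\lambda_{\mathrm{can}})$, and the quotient at zero is $Y$. So nothing can be said about quotients of open manifolds.
\end{example}

\begin{example}\label{fixed}
For $k\geq1$ let $M_k$ be the contact open book with page $D^*S^k$ and monodromy the inverse Dehn twist. It is overtwisted \cite{CMP}. The construction is equivariant under $SO(k+1)$. The fixed set of the circle $SO(2)\subset SO(k+3)$ in $M_{k+2}$ is $M_k$. Hence the quotient at zero of the closed manifold $M_{k+2}$ by this circle has an overtwisted stratum, whose type is the whole circle.
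\end{example}

The next proposition extends the description of the strata of $M_0$ in \cite[Section 4]{Wi}.

\begin{proposition}\label{tofree}
Let $M$ be closed, let $\mu$ be rational, and let $Y$ be a stratum of $M_\mu$ of type $H$. Let $L$ be the identity component of $N(H)/H$, where $N(H)$ is the normalizer in $G$. Then $\mu$ is a rational element of $\fl^*$, and there is a closed contact $L$-manifold $M'$ such that a finite cover of $Y$ is an open subset of $(M')^\fr_\mu$.
\end{proposition}

\begin{proof}
The group $H$ fixes the Reeb field, and the fixed subspace of a symplectic representation of $H$ is symplectic. So the components of the fixed set $M^H$ are closed contact submanifolds, and $L$ acts on each of them.

We have $\fl=(\fh^\perp)^H$. By equivariance, and because $\fh$ acts trivially on $M^H$, the map $\Phi$ sends $M^H$ into $\fl$. Its restriction to $M^H$ is the moment map of $L$. Since $Y$ is not empty, $\mu\in\fl$. The kernel algebra of $\mu$ in $\fl$ is
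$$\fl\cap\fk_\mu=(\fk_\mu\cap\fh^\perp)^H,$$
which is the Lie algebra of the compact group $K'=(N(H)\cap K_\mu)/H$. Thus the kernel group of $\mu$ in $L$ is the identity component $K'_0$, and $\mu$ is rational for $L$.

The set $M_H$ of points whose isotropy in $K_\mu$ is exactly $H$ is open in $M^H$, and $K'$ acts freely on it. The strata of type $H$ are the components of $(M_H\cap\Phi\inv(\R^+\mu))/K'$. Dividing by $K'_0$ instead gives a finite cover which is open in $(M^H)_\mu^\fr$. All the contact forms are induced by $\alpha$. Take a component of the cover lying over $Y$, and let $M'$ be the corresponding component of $M^H$.
\end{proof}

\begin{proposition}\label{shift}
For rational $\mu$ there is a Hamiltonian $G$-manifold $\mathcal C_\mu$ such that $S(M_\mu^\fr)$ is the free part of $(SM\times\mathcal C_\mu)\red G$. If $\mu=0$, it is a point. If $\mu\neq0$, every compact subset of $\mathcal C_\mu$ has an invariant neighborhood which is an open subset of a closed Hamiltonian $G$-manifold $Q_0$ with nowhere vanishing moment map.
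\end{proposition}

\begin{proof}
The case $\mu=0$ is immediate. If $\mu\neq0$, then $G_\mu/K_\mu$ is a circle. The form $\theta=\langle\mu,g\inv dg\rangle$ descends to $G/K_\mu$, where it is a Boothby--Wang contact form over the co-adjoint orbit $G/G_\mu$. Put $\mathcal C_\mu=\R^+\times G/K_\mu$, with the symplectic form $-d(s\theta)$. The left action has moment map $(s,[g])\mapsto-s\,\mathrm{Ad}^\dagger(g)\mu$.

Every orbit in the zero level of $SM\times\mathcal C_\mu$ meets the set where $[g]=[1]$ in a single $K_\mu$-orbit. On that set the moment equation is $e^t\Phi=s\mu$, and $\theta$ restricts to zero. The quotient is therefore $(\Phi\inv(\R^+\mu)\times\R)/K_\mu$ with the form induced by $d(e^t\alpha)$, and the isotropy groups correspond.

The circle $G_\mu/K_\mu$ acts freely on $\mathcal C_\mu$ from the right, with moment map a multiple of $s$. The symplectic cut \cite{Le} of $\mathcal C_\mu$ to the region $s_0\le s\le s_1$ is a closed Hamiltonian $G$-manifold $Q_0$. It contains $\{s_0<s<s_1\}$, and $|\Psi_{Q_0}|\geq s_0|\mu|$.
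\end{proof}

\begin{lemma}\label{smallorbit}
Let $N$ be a Hamiltonian $G$-manifold. Let $W$ be an open subset of the free part of $N\red G$ over which the principal bundle is trivial, and let $O$ be a relatively compact open subset of $W$. Then, for every co-adjoint orbit $F$ sufficiently close to $0$, the product $O\times F$ is symplectomorphic to an open subset of the free part of $(N\times F)\red G$.
\end{lemma}

\begin{proof}
The part of $\Psi_N\inv(0)$ over $W$ is a co-isotropic copy of $W\times G$, on which the symplectic form restricts to the pull-back of $\omega_W$. The same is true of the zero level in $W\times T^*G$. The equivariant co-isotropic embedding theorem \cite{GS2} identifies invariant neighborhoods of the two, together with their moment maps. As $\overline O$ is compact, $N$ contains $O\times\{|\Psi_{T^*G}|<\delta\}$ as an invariant open set for some $\delta>0$. If $F$ has radius less than $\delta$, the reduction of the product of this set with $F$ is $O\times((T^*G\times F)\red G)=O\times F$.
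\end{proof}

\section{Bounded Symplectic Orbifolds}

In this section we show that suitable reductions of $SM$ have uniform local geometry at infinity, however singular $M_0$ may be. A metric $g$ on a symplectic orbifold is \emph{compatible} if $g=\omega(\cdot,J\cdot)$ for an almost complex structure $J$. The Euclidean metric is written $g_0$.

\begin{definition}
Let $g$ be a compatible metric on a symplectic orbifold $X$. A sequence $x_i\in X$ is {\bf controlled} if there are a ball $B\subset\C^d$ about $0$, a finite group $\Gamma$ acting unitarily on $B$, a constant $C$, and symplectic open embeddings $\phi_i:B/\Gamma\to X$ whose images contain $x_i$, such that
$$\phi_i^*g\leq Cg_0\qquad\text{and}\qquad\phi_i\inv(x_i)\to0 .$$
We call $X$ {\bf bounded} if it has a complete compatible metric for which every sequence has a controlled subsequence.
\end{definition}

By the equivariant Darboux theorem, a convergent sequence is controlled after finitely many terms are dropped. So closed orbifolds are bounded, and the condition concerns only sequences which leave every compact set. The charts $\phi_i$ have bounded diameter. Hence the metric may be changed arbitrarily on a compact set.

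For the same reason, boundedness is preserved by a {\bf compact modification}. By this we mean cutting out a compact domain with piecewise smooth boundary and gluing in another compact symplectic domain with the same germ along the boundary. Boundedness is also preserved when $\omega$ is multiplied by a positive constant.

\begin{lemma}\label{confine}
Let $X$ be bounded, and let $J$ be determined by a metric as in the definition. The connected closed $J$-holomorphic curves which have area at most $a$ and meet a given compact set all lie in a single compact set. The curves may have nodes and orbifold points.
\end{lemma}

\begin{proof}
We claim that there is $\hbar>0$ such that every non-constant connected closed curve through a point $x$ has area at least $\hbar$ in the unit ball about $x$. If not, there are curves $u_i$ through points $x_i$ for which this area tends to zero. We may assume that $x_i$ is controlled, and shrink $B$ so that the image of $\phi_i$ lies in the unit ball about $x_i$.

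Both $\phi_i^*g$ and $g_0$ are compatible with the standard form on $B$, so the eigenvalues of one with respect to the other occur in reciprocal pairs. Hence $C\inv g_0\le\phi_i^*g\le Cg_0$. Lifting $u_i$ to $B$ gives a proper non-constant $\phi_i^*J$-holomorphic curve through a point which tends to $0$. The monotonicity lemma \cite[Proposition 4.3.1]{Si} bounds its area below by a positive constant depending only on $C$ and $B$. The area of the lift is at most $|\Gamma|$ times the area of $u_i$ in the unit ball. This contradiction proves the claim.

A connected curve of area at most $a$ therefore has diameter at most $2a/\hbar+2$. Since the metric is complete, closed bounded sets are compact.
\end{proof}

We need the local model of a contact action near a point $z$ with $\Phi(z)=0$. Let $H=G_z$ and write $\fg=\fh\oplus\fm$ orthogonally. The orbit of $z$ is isotropic. Let $V$ be the fiber at $z$ of its symplectic normal bundle. Give $V$ an $H$-invariant Hermitian structure, the radial Liouville form $\lambda_V$, and the quadratic moment map $\Psi_V$. The form $\lambda_{\mathrm{can}}+\lambda_V$ induces a Liouville form $\lambda_0$ on
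$$(T^*G\times V)\red H=G\times_H(\fm\times V).$$
The equivariant neighborhood theorem for isotropic submanifolds (see \cite[Theorem 4.1]{LW} and its proof, or \cite{Lo}) gives an equivariant contactomorphism from a neighborhood of $G\cdot z$ to a neighborhood of the orbit of $([1,0,0],0)$ in
\begin{equation}\label{model}
\bigl(G\times_H(\fm\times V)\times\R,\ \lambda_0+d\tau\bigr).
\end{equation}
The moment map of the model is $\mathrm{Ad}^\dagger(g)(\eta+\Psi_V(v))$ at $([g,\eta,v],\tau)$.

Call an invariant compatible metric on $SM$ \emph{conical} if translation by $c$ multiplies it by $e^c$. Any invariant compatible almost complex structure which is also translation invariant gives such a metric. The induction in the next proof follows the pattern of the stratification argument in \cite{LW}.

\begin{proposition}\label{bounded}
Let a compact group $G$, not necessarily connected, act on a closed contact manifold $(M,\alpha)$, and let $Q$ be a closed Hamiltonian $G$-manifold. Suppose $G$ acts locally freely on the zero level of $SM\times Q$. Give $SM$ a conical metric, $Q$ an invariant compatible metric $g_Q$, and
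$$X=(SM\times Q)\red G$$
the induced compatible metric. Then every sequence in $X$ on which $t$ is bounded below has a controlled subsequence. If $\Psi_Q$ vanishes nowhere, then $X$ is bounded.
\end{proposition}

\begin{proof}
We prove the first statement by induction on $\dim M$, for all $G$ and $Q$ at once. Let $x_i=[z_i,t_i,q_i]$. If $t_i$ has a bounded subsequence, then $x_i$ has a convergent one. So assume that $t_i\to\infty$ and $z_i\to z$. As $\Phi(z_i)=-e^{-t_i}\Psi_Q(q_i)$, we have $\Phi(z)=0$.

Use the model \eqref{model} near $G\cdot z$, and write the Liouville form of $SM$ there as $y(\lambda_0+d\tau)$. The ratio $y/e^t$ is bounded above and away from zero near the orbit. Let $P_V\subset V\times Q$ be the zero level for $H$, and put $X_V=P_V/H$. For small $\epsilon>0$ consider the set
$$\mathcal D=\{(y,\tau,w,q)\in\R^2\times P_V\mid y>\epsilon\inv,\ |\tau|<\epsilon,\ |w|^2<\epsilon y\}.$$
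Define $\Theta:\mathcal D\to SM\times Q$ by keeping $y$, $\tau$ and $q$, and taking the point $[1,\eta,v]$ with
$$\eta=-y\inv\Psi_Q(q)_{\fm},\qquad v=y^{-1/2}w,$$
where the subscript denotes the component in $\fm$.

The formula for the moment map shows that $\Theta$ takes values in the zero level. It also shows that every orbit in the zero level on which $y,\tau$ and $w=y^{1/2}v$ satisfy these inequalities meets the image in exactly one $H$-orbit, with the same isotropy. Any $(w,q)\in P_V$ occurs in $\mathcal D$ for large $y$. Hence $H$ acts locally freely on $P_V$, and $X_V$ is a symplectic orbifold.

On the slice $\{[1,\eta,v]\}$ the form $\lambda_0$ restricts to $\lambda_V$, and $\lambda_V$ vanishes on radial vectors. So $\Theta$ pulls the Liouville form back to $\lambda_V+y\,d\tau$. It follows that $\Theta$ induces an open embedding $\overline\Theta:\mathcal D/H\to X$ which is symplectic for the form $dy\wedge d\tau+\omega_{X_V}$.

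On the slice, the conical metric is at most a constant times
$$y\,(y^{-2}dy^2+d\tau^2+|d\eta|^2+|dv|^2).$$
We also have
$$y|dv|^2\le2|dw|^2+|w|^2y^{-2}dy^2,\qquad y|d\eta|^2\le C(y\inv g_Q+y^{-3}dy^2).$$
Since $|w|^2<\epsilon y$ and $y>1$, the metric of $SM\times Q$ pulls back under $\Theta$ to at most a constant times $y\inv dy^2+y\,d\tau^2+|dw|^2+g_Q$. The length of a vector in a quotient is the least length of a lift. Therefore
\begin{equation}\label{estimate}
\overline\Theta^*g_X\le C\,(y\inv dy^2+y\,d\tau^2+g_{X_V}).
\end{equation}

For large $i$ we can write $x_i=\overline\Theta(y_i,\tau_i,x_i')$ with $x'_i=[w_i,q'_i]\in X_V$, where
$$y_i\to\infty,\qquad\tau_i\to0,\qquad|w_i|^2/y_i\to0 .$$
The sequence $x_i'$ has a controlled subsequence. If $|w_i|$ has a bounded subsequence, this is because $x_i'$ has a convergent one. That is always the case when $V=0$, and in particular when $\dim M=1$. Otherwise $|w_i|\to\infty$. Now $V\setminus\{0\}$ is the symplectization of the unit sphere of $V$, its flat metric is conical, and the sphere has dimension less than $\dim M$. So the inductive hypothesis applies to the action of $H$ on this sphere and on $Q$.

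Let $\psi_i:B'/\Gamma\to X_V$ be the resulting charts. For $|u_1|,|u_2|<1$ put
$$\phi_i(u_1,u_2,b)=\overline\Theta\bigl(y_i+y_i^{1/2}u_1,\ \tau_i+y_i^{-1/2}u_2,\ \psi_i(b)\bigr).$$
The function $|w|$ is $1$-Lipschitz on $X_V$, so it differs from $|w_i|$ by a bounded amount on the image of $\psi_i$. Hence $\phi_i$ is defined for large $i$. It is a symplectic open embedding, and \eqref{estimate} gives $\phi_i^*g_X\le C'g_0$ with $C'$ independent of $i$. Restricting to a ball about the origin shows that the subsequence of $x_i$ is controlled.

Finally, if $\Psi_Q$ vanishes nowhere, the equation $e^t\Phi=-\Psi_Q$ bounds $t$ from below on $X$. Then $e^{t/2}$ is a proper Lipschitz function on $X$, so the metric is complete.
\end{proof}

\section{Overtwisted Symplectizations}

We now prove the obstruction on which the main theorem rests. The first step is to insert a projective hyperplane into an overtwisted symplectization. The method of splicing in a cobordism along a Liouville trajectory is the vertical connected sum used in \cite{CKS}.

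\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{em}
Let $E$ be a compact connected almost symplectic cobordism of dimension $2n\geq4$ between non-empty contact manifolds $\partial_-E$ and $\partial_+E$. Suppose that $\partial_-E$ has an overtwisted component and, if $n=2$, that $\partial_+E$ has one too. Then $E$ carries a Liouville cobordism structure between these contact manifolds.
\end{theorem}

\begin{lemma}\label{modify}
For each $n\geq2$ there are a contact open ball $U$ of dimension $2n-1$ and a connected symplectic manifold $E$ with the following properties. The manifold $E$ is a compact modification of $SU$. The inserted domain contains a neighborhood $\mathcal N$ of a hyperplane $\Delta\subset\C P^n$, with a multiple of the Fubini--Study form.
\end{lemma}

\begin{proof}
By Theorem \ref{bem} there is an overtwisted structure $\zeta$ on $S^{2n-1}$ which is homotopic to $\xi_\st$ as an almost contact structure. Write $\Sigma=(S^{2n-1},\zeta)$. Lemma \ref{formal} in the appendix and Theorem \ref{em} give a connected Liouville cobordism $(E_0,\lambda)$ with
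$$\partial_-E_0=\Sigma,\qquad\partial_+E_0=\Sigma\sqcup(S^{2n-1},\xi_\st).$$

We first arrange that some Liouville trajectory joins the two copies of $\Sigma$. Join them by an embedded arc $\gamma$ which is a trajectory near both ends. By making $\gamma$ wind around small loops in a Darboux chart, we may assume that $\int_\gamma\lambda=0$. Along $\gamma$, the covector field $\iota(\dot\gamma)d\lambda-\lambda$ vanishes near the ends and has integral zero. So it equals $dh$ along $\gamma$ for some function $h$ supported in the interior of $E_0$. After we replace $\lambda$ by $\lambda+dh$, the arc is a trajectory.

The trajectories which start in a small closed Darboux ball $D\subset\partial_-E_0$ about the initial point $x_0$ of $\gamma$ also reach the positive copy of $\Sigma$. They define a contact embedding $D\to\Sigma$. By the contact disc theorem \cite[Theorem 2.6.7]{Ge2}, we can change the identification of the positive copy with $\Sigma$ so that this embedding is the inclusion.

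Complete $E_0$ by attaching halves of symplectizations to its boundary. The two ends modelled on $\Sigma$, and the tube of trajectories through $D$, each embed a part of $S\Sigma$ in the completion. These embeddings preserve Liouville forms and cover the identity of $D$, so they agree where they overlap. For large $T$ they combine into a proper embedding of
$$(D\times\R)\cup\{|t|\geq T\}\subset S\Sigma .$$

The remaining end of the completion is the complement of a ball in $\C^n$. Cut it along a large round sphere \cite{Le}. This replaces it with a neighborhood of a hyperplane in $\C P^n$. The result is a connected compact modification of $S\Sigma$, in which the domain $(\Sigma\setminus\operatorname{int}D)\times[-T,T]$ has been replaced. Put $U=\Sigma\setminus\{x_0\}$ and delete the line $\{x_0\}\times\R$. This does not disconnect the manifold.
\end{proof}

We shall count curves for a single almost complex structure, using only the following facts about the virtual class.

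\begin{theorem}[Chen--Ruan {\cite[Sections 2.3 and 3]{CR}}]\label{vfc}
Let $X$ be a symplectic orbifold with a compatible almost complex structure, and let $\beta\in H_2(X;\Z)$. Let $\Mbar$ be the space of genus zero orbifold stable maps in class $\beta$ with two non-orbifold marked points. Suppose that all these maps take values in a fixed compact set. Then $\Mbar$ is compact and has an oriented Kuranishi structure, and the evaluation map $ev:\Mbar\to X\times X$ defines a class $GW\in H_*(X\times X;\Q)$.

Let $\Lambda$ be a closed oriented submanifold of complementary dimension in the manifold part of $X\times X$. If $ev\inv(\Lambda)$ is empty, then $GW\cdot\Lambda=0$. If $ev\inv(\Lambda)$ is a single regular embedded sphere in the manifold part of $X$, at which $ev$ is transverse to $\Lambda$, then $GW\cdot\Lambda=\pm1$.
\end{theorem}

\begin{remark}
Chen and Ruan take $X$ to be closed. That assumption serves only to keep the curves in a compact set, since both the compactness theorem and the Kuranishi charts involve only a neighborhood of their images. For non-compact manifolds the construction is written out in \cite{Lu}. The two rules for $GW\cdot\Lambda$ hold because the perturbation defining $GW$ can be taken arbitrarily small, and zero near a regular curve without automorphisms \cite{FO}.
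\end{remark}

\begin{theorem}\label{nonembedding}
Let $Y$ be an overtwisted contact manifold, not necessarily compact. Then $SY$ contains a contractible open set $W$, and $W$ contains a relatively compact open set $O$, with the following property. If $F$ is any closed symplectic manifold, possibly a point, then $O\times F$ is not symplectomorphic to an open subset of the manifold part of a bounded symplectic orbifold. Every translate of $O$ has the same property.
\end{theorem}

\begin{proof}
Let $\dim Y=2n-1$, and let $U$ and $E$ be as in Lemma \ref{modify}. By Theorem \ref{bem} we may assume that $U\subset Y$. Put $W=SU$. Let $R\subset W$ be the domain which is cut out to form $E$, and let $a$ be the area of a line in $\Delta$.

Translating a small Darboux ball far enough upward gives a standard symplectic ball $B\subset W\setminus R$ of capacity $\pi r^2>a$. Choose a path in $E$ from a point $q\in\Delta$ to the center of $B$. Let $O\subset W$ be a relatively compact open set which contains $R$, the closure of $B$, and the part of the path outside the inserted domain. Let $O'\subset E$ be the modification of $O$.

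Suppose that $O\times F$ is an open subset of the manifold part of a bounded orbifold $X$. We may take $F$ connected. Replacing $O\times F$ by $O'\times F$ is a compact modification, so it gives a bounded orbifold $X'$. Choose the almost complex structure $J$ on $X'$ so that, on $\mathcal N\times F$ and on $B\times F$, it is the product of the standard structure with a compatible structure on $F$. This constrains $J$ only on a compact set.

Let $\beta$ be the class of a line in $\Delta\times\{\mathrm{pt}\}$. Then $\omega(\beta)=a$ and $\beta\cdot(\Delta\times F)=1$. Every stable map in class $\beta$ thus has area $a$ and meets the compact set $\Delta\times F$. By Lemma \ref{confine}, Theorem \ref{vfc} applies.

Fix $f\in F$ and a point $p\neq q$ of $\Delta$. For $x\in O'\times F$ put
$$\Lambda_x=(\{p\}\times F)\times\{x\}.$$
Since $c_1(\beta)=n+1$, the virtual dimension of $\Mbar$ is $4n+\dim F$. This is the codimension of $\Lambda_x$. The number $GW\cdot\Lambda_x$ does not change as $x$ moves along a path. We compute it at the two ends of the chosen path.

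\smallskip
\emph{First let $x=(q,f)$.} Let $u\in ev\inv(\Lambda_x)$. We claim that some component of $u$ lies in $\Delta\times F$ and has non-constant projection to $\Delta$. Suppose not. Then each component inside $\Delta\times F$ lies in a fiber $\{\mathrm{pt}\}\times F$. It has intersection number zero with $\Delta\times F$, because the normal bundle is pulled back from $\Delta$. Every other component meets the complex hypersurface $\Delta\times F$ positively at isolated points, if at all.

The curve $u$ is connected and meets both $\{p\}\times F$ and $\{q\}\times F$. So each of these two fibers is met by a component not contained in it. Such a component does not lie in $\Delta\times F$. This gives $\beta\cdot(\Delta\times F)\geq2$, which is false, and the claim follows.

The component given by the claim has area at least $a$. Hence it is the only non-constant component, it is constant in $F$, and it projects isomorphically to a line. The two marked points have different images, so stability excludes constant components. Thus $u$ is the line through $(p,f)$ and $(q,f)$. Near this line, $X'$ agrees with $\C P^n\times F$. There the line is regular, because its normal bundle is a sum of copies of $\mathcal O(1)$ and $\mathcal O$. The map $ev$ is transverse to $\Lambda_x$, because two distinct points determine a line smoothly. Therefore $GW\cdot\Lambda_x=\pm1$.

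\smallskip
\emph{Now let $x=(0,f)\in B\times F$.} A curve $u\in ev\inv(\Lambda_x)$ is connected and is not contained in $\{0\}\times F$. So one of its components meets $\{0\}\times F$ without lying in it. The part of this component in $B\times F$ projects to a proper non-constant holomorphic curve through the center of $B$. By Lelong's inequality the projection has area at least $\pi r^2>a$. Since $J$ and $\omega$ are products on $B\times F$, the area of $u$ exceeds $a$. Hence there is no such $u$, and $GW\cdot\Lambda_x=0$.

\smallskip
This contradiction proves that $O$ has the stated property. A translate of $O$ is $O$ with a rescaled form, and we can rescale $F$ and $X$ to match.
\end{proof}

\section{The Tightness Theorem}

The results of Sections 2 and 3 produce exactly the embeddings which Theorem \ref{nonembedding} forbids.

\begin{proposition}\label{embedding}
Let a non-trivial compact connected group $G$ act on a closed contact manifold $(M,\alpha)$, and let $\mu$ be rational. Let $W$ be an open subset of $S(M_\mu^\fr)$ over which the principal $G$-bundle given by Proposition \ref{shift} is trivial. Let $O$ be a relatively compact open subset of $W$. Then, for some co-adjoint orbit $F$, the product $O\times F$ is symplectomorphic to an open subset of the manifold part of a bounded symplectic orbifold.
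\end{proposition}

\begin{proof}
By Proposition \ref{shift}, after shrinking $W$ around $\overline O$ we may regard it as an open subset of the free part of $N\red G$, where $N=SM\times Q_0$. Here $Q_0$ is a point with zero moment map if $\mu=0$. Otherwise $Q_0$ is closed and $\Psi_{Q_0}$ vanishes nowhere.

Since $\dim G>0$, Sard's theorem gives arbitrarily small non-zero regular values $\nu$ of $\Psi_N$. Let $F$ be the orbit of $-\nu$, and put $Q=Q_0\times F$. All points of $G\cdot\nu$ are regular values, so $G$ acts locally freely on the zero level of $N\times F=SM\times Q$.

For small $\nu\neq0$, the map $\Psi_Q=\Psi_{Q_0}+\Psi_F$ vanishes nowhere in either case. By Proposition \ref{bounded}, the orbifold $X=(SM\times Q)\red G$ is bounded. By Lemma \ref{smallorbit}, its free part contains $O\times F$.
\end{proof}

\begin{theorema}\label{main}
Let a compact connected Lie group $G$ act on a closed contact manifold $(M,\alpha)$, preserving $\alpha$. Let $\mu\in\fg^*$ be rational, and let $Y$ be a stratum of $M_\mu$ of type $H$. Suppose that one of the following holds:
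\begin{itemize}
\item $\mu\neq0$;
\item $\mu=0$ and $N(H)/H$ is infinite.
\end{itemize}
Then $Y$ is tight.
\end{theorema}

\begin{proof}
Suppose that $Y$ is overtwisted, and let $L$ and $M'$ be as in Proposition \ref{tofree}. The group $L$ is non-trivial. In the second case this is the hypothesis, and in the first it holds because $\mu$ is a non-zero element of $\fl^*$.

A cover of $Y$ is open in $(M')_\mu^\fr$, so this manifold is overtwisted. Theorem \ref{nonembedding} gives open sets $O\subset W$ in its symplectization. Since $W$ is contractible, every principal bundle over it is trivial. Proposition \ref{embedding}, applied to $L$ and $M'$, embeds $O\times F$ in the manifold part of a bounded orbifold. This is a contradiction.
\end{proof}

\begin{corollary}\label{cases}
Let $G$ and $M$ be as in Theorem \ref{main}, with $G$ non-trivial.
\begin{enumerate}
\item $M_0^\fr$ is tight. In particular, $M_0$ is tight if $G$ acts freely on $\Phi\inv(0)$.
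\item If $G$ is a torus, all strata of all the quotients $M_\mu$ are tight, except possibly the components of the fixed set of $G$.
\item If $G$ is a circle, then $M\setminus\Phi\inv(0)$ is tight.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $N(H)/H=G$. In (2), $N(H)/H=G/H$ is infinite unless $H=G$. In (3), the kernel group of $\pm1$ is trivial and $M_{\pm1}=\{\pm\Phi>0\}$.
\end{proof}

\begin{remark}
When $G$ acts freely on $\Phi\inv(0)$, orbifold curves can be avoided. In the proof of Proposition \ref{embedding} choose $\nu$ so that $G_\nu$ is a torus. Then $X=\Psi_N\inv(\nu)/G_\nu$ is a torus quotient of a presymplectic manifold. Its singular set is compact, because points with large $t$ lie over a small neighborhood of $\Phi\inv(0)$. By \cite[Theorem 1]{NP}, a modification near the singular set makes $X$ a manifold.
\end{remark}

\begin{remark}\label{noh}
Without a group action, a contact germ along a closed set extends to a global contact structure whenever it extends formally \cite[Theorem 1.1]{BEM}. This fails equivariantly for every non-trivial compact connected $G$.

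Indeed, let $M$ be the smoothed boundary of $D^{2n}\times D^*G$, where $n\geq2$. Near $S^{2n-1}\times G$ its invariant contact structure is that of Example \ref{local} with $Y=(S^{2n-1},\xi_\st)$. Apply a homotopy from $\xi_\st$ to an overtwisted structure $\zeta$, and cut it off in the cotangent direction. This gives an invariant almost contact structure on $M$ whose germ along $S^{2n-1}\times G$ is that of Example \ref{local} for $\zeta$. By Corollary \ref{cases}(1), no invariant contact structure on $M$ has this germ.
\end{remark}

\section{Tight Manifolds Which Are Not Quotients}

Call a closed connected contact manifold a {\bf free $G$-quotient} if it is a component of $M_0$ for some closed contact $G$-manifold $M$ with $G$ acting freely on $\Phi\inv(0)$. The boundary of a Liouville domain $E$ is a free $G$-quotient for every $G$: take $M$ to be the smoothed boundary of $E\times D^*G$. So for every non-trivial compact connected $G$ the free $G$-quotients lie between the Liouville fillable manifolds and the tight ones. We show that the second inclusion is strict and that the class depends on $G$.

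A contact $3$-manifold has {\bf Giroux torsion} if it contains a copy of $T^2\times[0,2\pi]$ with the structure $\ker(\cos z\,dx+\sin z\,dy)$.

\begin{theorema}\label{torsion}
Let $G$ be a non-trivial compact connected Lie group, and let $Y$ be a $3$-dimensional free $G$-quotient. If the principal $G$-bundle over $Y$ is trivial, then $Y$ has no Giroux torsion. This applies whenever $G$ is simply connected, and for every $G$ when $Y$ is an integral homology sphere.
\end{theorema}

\begin{proof}
Suppose $Y$ has Giroux torsion. Then there is a strong symplectic cobordism from $Y$ to an overtwisted manifold $Y'$ \cite{Ga,We}. After attaching $1$-handles we may take $Y'$ connected. There is also a Stein cobordism from $Y'$ to $Y$ \cite{EH}.

Stack these two cobordisms, rescaling the second, with a long piece of $SY'$ between them. Then complete at both ends. The result is a compact modification of $SY$ which contains a translate $O_1$ of the set given by Theorem \ref{nonembedding} for $Y'$.

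Choose $T$ so large that $O=Y\times(-T,T)$ contains the domain which was cut out and the part of $O_1$ outside the inserted domain. Proposition \ref{embedding}, with $W=SY$, embeds $O\times F$ in a bounded orbifold. Performing the modification there gives a bounded orbifold which contains $O_1\times F$. This contradicts Theorem \ref{nonembedding}.

For the last statement, recall that $\pi_2(G)=0$. So the only obstruction to trivializing a $G$-bundle over $Y$ lies in $H^2(Y;\pi_1(G))$, which vanishes in both cases.
\end{proof}

\begin{example}
Every closed oriented irreducible toroidal $3$-manifold carries tight contact structures with Giroux torsion \cite{Co}. Applying this to the splice of two non-trivial knots gives tight homology spheres. They are not free $G$-quotients for any non-trivial compact connected $G$.
\end{example}

\begin{example}
For $k\geq2$ the structure $\xi_k=\ker(\cos kz\,dx+\sin kz\,dy)$ on $T^3=(\R/2\pi\Z)^3$ has Giroux torsion. So it is not a free $SU(2)$-quotient. It is, however, a free circle quotient.

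To see this, recall that $\xi_k$ is weakly filled by $T^2\times D^2$ with a product form \cite{Gi}, whose class on the boundary is a multiple of $[dx\wedge dy]$. The contactomorphism $(x,y,z)\mapsto(x,-y,-z)$ reverses this class. Use it to glue two copies of the filling. After scaling, there is an integral class on the closed manifold which restricts to $[\omega/2\pi]$ on one copy and to $-[\omega/2\pi]$ on the other. By the existence theorem of Ding and Geiges \cite{DG}, the circle bundle with this Euler class has an invariant contact structure with dividing set $(T^3,\xi_k)$. The dividing set is the quotient at zero.
\end{example}

\appendix
\section{An Almost Symplectic Cobordism}

The following is a case of a general remark in \cite{EM}. We include a direct proof.

\begin{lemma}\label{formal}
Let $n\geq2$, and let $\zeta$ be a contact structure on $S^{2n-1}$ which is homotopic to $\xi_\st$ as an almost contact structure. Then there is a connected almost symplectic cobordism from $(S^{2n-1},\zeta)$ to $(S^{2n-1},\zeta)\sqcup(S^{2n-1},\xi_\st)$.
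\end{lemma}

\begin{proof}
By inserting the homotopy in two collars, we may assume that $\zeta=\xi_\st$. Let $E_0$ be the interior connected sum of a round shell in $\C^n$, a round ball in $\C^n$, and $S^2\times S^{2n-2}$. The inner sphere of the shell is $\partial_-E_0$, and the other two spheres form $\partial_+E_0$. It suffices to extend the standard framing of $\C^n$ from a neighborhood of $\partial E_0$ to all of $E_0$.

Each summand is stably framed, so the framing extends to a trivialization of $TE_0\oplus\R$. The unit vector of the summand $\R$ then defines a map $\kappa:(E_0,\partial E_0)\to(S^{2n},\mathrm{pt})$ with $TE_0=\kappa^*TS^{2n}$. The Euler number of $TE_0$ relative to a constant vector field on the boundary is therefore $2\deg\kappa$.

By the Poincar\'e--Hopf theorem, this Euler number is also $\chi(E_0)$ minus the degree of the outward normal on the boundary. We have $\chi(E_0)=0+1+4-2-2=1$, and the degree of the normal is $1+1-1=1$. Hence $\deg\kappa=0$. By Hopf's theorem $\kappa$ is null-homotopic relative to the boundary, and the framing extends.
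\end{proof}

\end{document}
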